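# Duration-independent upper limits on long-duration transient gravitational waves after glitches in the Vela and Crab pulsars

Claude

*Autonomous unpublished manuscript*

## Abstract

Searches for gravitational waves (GWs) after pulsar glitches are judged against an indirect limit in which the whole glitch energy is radiated. We derive much stronger indirect limits from the same energy budget by also requiring the star to be in force balance. They hold for a slowly rotating Newtonian star with any decreasing density profile, and cover elastic, magnetic, superfluid and hydrodynamic disturbances together. They do not depend on the duration or shape of the signal. For the 2016 Vela glitch we find $h_0\le1.2\times10^{-27}$ from a mass quadrupole, which is $900$ to $1.4\times10^4$ times below the previous indirect limit for durations between 120 and 0.5 days. A current quadrupole can reach at most $9.1\times10^{-27}$. For the 2024 Vela glitch, less than $8\times10^{-5}$ of the glitch energy can be radiated near twice the spin frequency within four months, and only $1.2\times10^{-6}$ by a mountain. The best direct limit on this fraction is about $0.017$.

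## I. Introduction

Pulsar glitches are among the few observable consequences of the internal dynamics of neutron stars. The recovery that follows a glitch lasts days to months, and could be accompanied by quasi-monochromatic GWs from a transient mountain or from internal flows [1–4].

Keitel *et al.* [5] carried out the first search for such signals, after the 2016 Vela and 2017 Crab glitches in the second Advanced LIGO run (O2). They compared their upper limits (ULs) with the indirect limit of Prix, Giampanis and Messenger [2]. For a pulsar with spin frequency $\nu$, moment of inertia $I$ and distance $d$, radiating the energy $E_{\rm gl}=4\pi^2I\nu\,\Delta\nu$ at constant amplitude over a time $\tau$ gives

$$
h_0^{\rm ind}=\frac1d\sqrt{\frac{5G}{2c^3}\frac{I}{\tau}\frac{\Delta\nu}{\nu}} .\tag{1}
$$

Neither that search nor its successors on O2 and O3 data [6] reached Eq. (1). It was first surpassed for the 2024 Vela glitch in O4 [7], where the most sensitive analysis reached a radiated energy of about $0.017E_{\rm gl}$. Forecasts also normalize the signal to $E_{\rm gl}$ or to a model-dependent fraction of it [8,9].

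Equation (1) does not ask whether a star can radiate this energy in the time $\tau$. A quadrupole must be held up against gravity, and the stresses and flows that hold it up store energy. Here we turn this into an inequality between the strain and the energy of an arbitrary disturbance.

Several ingredients have precedents. The energy cost of an elastic deformation goes back to Baym and Pines [10], and was recently applied to mountains formed in starquakes [11]. Ushomirsky, Cutler and Bildsten [12] expressed a static quadrupole as an integral over shear stresses, and Ref. [13] extended this to general relativity. These works and their successors [14] limit elastic mountains through the breaking strain. Mountains supported by the Magnus force have been computed in specific models [15], and glitch energies have been converted to amplitudes for r-modes [16]. Our method is a weighted form of the tensor virial theorem [17]. To our knowledge, what is new is a single bound for all these support mechanisms, valid for time-dependent disturbances, with constants independent of the equation of state.

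Section II lists the inputs, Sec. III gives the model and the force-balance identity, and Sec. IV fixes the parameters. The bounds and ULs follow in Sec. V, and Sec. VI discusses their scope.

## II. Data used

We use only published timing parameters and distances, collected in Table I. No detector data are analyzed and no simulations are used. Our ULs are therefore indirect in the same sense as Eq. (1).

**Table I.** Targets, with parameters from Refs. [5,7]. Here $f=2\nu$, and $E_{\rm gl}$ is evaluated for $I=10^{38}\,{\rm kg\,m^2}$.

| glitch | $d$ [pc] | $f$ [Hz] | $-\dot\nu$ [Hz s$^{-1}$] | $\Delta\nu/\nu$ | $E_{\rm gl}$ [J] |
|---|---|---|---|---|---|
| Vela 2016 | 287 | 22.372 | $1.56\times10^{-11}$ | $1.431\times10^{-6}$ | $7.07\times10^{35}$ |
| Vela 2024 | 287 | 22.366 | $1.55\times10^{-11}$ | $2.377\times10^{-6}$ | $1.17\times10^{36}$ |
| Crab 2017 | 2000 | 59.33 | $3.70\times10^{-10}$ | $2.14\times10^{-9}$ | $7.43\times10^{33}$ |

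## III. Signal model and method

### A. Signal model

As in Ref. [5], we consider $l=m=2$ emission at a frequency $f=\omega/2\pi$ within $0.05$ Hz of $2\nu$. The amplitude may follow any slowly varying envelope. We write $|X|^2=X_{ij}X_{ij}$ and $X\!:\!Z=X_{ij}Z_{ij}$.

Let $\delta Q_{ij}$ and $\delta S_{ij}$ be the $m=2$ parts of the transient mass and current quadrupoles, in the frame rotating with the crust at $\Omega=2\pi\nu$. In this frame a signal in the band varies at no more than $0.05$ Hz. We isolate it by averaging over $t_{\rm av}=1$ s, denoted by a bar, which changes its amplitude by less than $0.5\%$. The two amplitudes and the luminosity are [18]

$$
h_Q=\frac{\sqrt2\,G\omega^2}{c^4d}\,|\overline{\delta Q}|,\qquad
h_S=\frac{4\sqrt2\,G\omega^2}{3c^5d}\,|\overline{\delta S}|,\qquad
L=\frac{c^3\omega^2d^2}{10G}\,(h_Q^2+h_S^2).\tag{2}
$$

For a mountain of ellipticity $\epsilon$ we have $|\delta Q|=I\epsilon/\sqrt2$, and $h_Q$ is the usual $h_0$. A current quadrupole gives the same waveform with its polarization rotated by $45^\circ$ [19]. If both are present, the total amplitude is at most $h_Q+h_S$. Higher multipoles are suppressed by $\omega R/c\le0.015$, where $R$ is the stellar radius.

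### B. Stellar model

Let $\rho$ be the total density and $\rho\mathbf u$ the total momentum density of all components, in the rotating frame. Momentum conservation reads

$$
\partial_t(\rho u_i)+\partial_j(p\,\delta_{ij}+\Pi_{ij})+2\rho\,(\boldsymbol\Omega\times\mathbf u)_i=-\rho\,\partial_i(\Phi+\Phi_c),\tag{3}
$$

where $\Phi$ and $\Phi_c$ are the gravitational and centrifugal potentials. The pressure $p$ contains all isotropic stresses and is left arbitrary. The trace-free tensor $\Pi_{ij}$ contains $\rho u_iu_j$, the momentum flux of superfluid counterflow, and the elastic and Maxwell stresses. Mutual friction and pinning act between components, so they cancel in Eq. (3).

A prefix $\delta$ denotes the Eulerian difference from a stationary reference state with $\mathbf u=0$. We assume the following.

**(i)** The reference state is close to a stable spherical star of mass $M$, radius $R$ and decreasing density $\rho_0(r)$. Its fractional departure from that sphere is $O(\chi)$, where

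$$
\chi=\Omega^2\kappa\ll1,\qquad \kappa=\frac{R^3}{GM}.
$$

We define the energy of the disturbance as

$$
\mathcal E=K+W+V,\qquad K=\tfrac12\int\rho u^2\,d^3x,\qquad W=\int w\,d^3x .\tag{4}
$$

Here $V\ge0$ is the compressional and gravitational energy (Appendix B), and

$$
w=\frac{|\delta s|^2}{4\mu}+\frac{|\delta\mathbf B|^2}{2\mu_0}+w_{\rm rel}.
$$

In this expression $s_{ij}$ is the elastic shear stress, $\mu$ is the shear modulus, and $w_{\rm rel}$ is the kinetic energy density of counterflow.

Each stress is controlled by its own energy density:

- The elastic stress change has norm $2\sqrt{\mu w_{\rm el}}$, where $w_{\rm el}$ is the first term in $w$.
- The trace-free Maxwell stress changes by at most $(2|\mathbf B||\delta\mathbf B|+|\delta\mathbf B|^2)/\mu_0$, where $\mathbf B$ is the reference field.
- The counterflow stress is at most $2w_{\rm rel}$.

The Cauchy–Schwarz inequality then gives our second condition.

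**(ii)** The anisotropic stress satisfies

$$
\int|\delta\Pi|\,d^3x\le2\sqrt{\Sigma W}+2(K+W),\qquad \Sigma=\int\Big(\mu+\frac{2B^2}{\mu_0}\Big)d^3x.\tag{5}
$$

Any further stress with a finite modulus adds that modulus to the integrand of $\Sigma$. Appendix C gives a weaker limit that does not use (ii).

### C. Force balance

We test Eq. (3) against the displacement of the equilibrium tide. Let $A_{ij}$ be a constant symmetric trace-free tensor with $|A|=1$, and let $g(r)$ be the gravity of the spherical star. Appendix A constructs a vector field $\boldsymbol\xi$ such that

$$
\nabla\cdot\boldsymbol\xi=0,\qquad g\,\xi_r+\Phi_\xi=A_{ij}x_ix_j,\tag{6}
$$

where $\Phi_\xi$ is the potential of the density $-\nabla\cdot(\rho_0\boldsymbol\xi)$. It also shows that, for every decreasing $\rho_0$ and everywhere in the star,

$$
|\boldsymbol\xi|\le\tfrac52\kappa\,|A\mathbf x|,\qquad|\sigma|\le5\kappa,\qquad\sigma_{ij}\equiv\partial_{(i}\xi_{j)} .\tag{7}
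$$

Multiply Eq. (3) by $\xi_i$, integrate over space, and subtract the same relation for the reference state. The pressure drops out because $\nabla\cdot\boldsymbol\xi=0$. On the spherical background, the gravitational term linear in $\delta\rho$ is

$$
\int\delta\rho\,g\xi_r+\int\rho_0\,\boldsymbol\xi\cdot\nabla\delta\Phi
=\int\delta\rho\,(g\xi_r+\Phi_\xi)=A\!:\!\delta Q .
$$

The first equality uses an integration by parts and the symmetry of the Newtonian kernel. The second is Eq. (6). We obtain

$$
A\!:\!\delta Q=\int\delta\Pi\!:\!\sigma-2\int\rho\,(\boldsymbol\Omega\times\mathbf u)\cdot\boldsymbol\xi-\frac{d}{dt}\int\rho\,\mathbf u\cdot\boldsymbol\xi-\mathcal R,\tag{8}
$$

$$
\mathcal R=\int\delta\rho\;\boldsymbol\xi\cdot\nabla(\Phi_1+\Phi_c+\delta\Phi)+\int\rho_1\,\boldsymbol\xi\cdot\nabla\delta\Phi .\tag{9}
$$

Here $\rho_1$ and $\Phi_1$ are the differences between the reference state and the sphere.

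Equation (8) is exact and uses no equation of state for the disturbance. Thermal or compositional asymmetries can therefore produce a leading-order quadrupole only through the stresses and flows that they set up. Appendix B shows that

$$
\mathcal R=O\big(\chi^{1/2}\kappa\Omega\sqrt{I\mathcal E}\big)+O(\kappa\mathcal E).\tag{10}
$$

## IV. Setup and parameter space covered

We adopt $M=1.4M_\odot$, $R=12$ km and $I=10^{38}\,{\rm kg\,m^2}$. Then $\kappa=9.3\times10^{-9}\,{\rm s^2}$, and $\chi$ is $4.6\times10^{-5}$ for Vela and $3.2\times10^{-4}$ for the Crab.

The crust has a shear speed of about $10^6\,{\rm m\,s^{-1}}$ and a mass of at most about $0.05M_\odot$ [20], so it contributes up to $10^{41}$ J to $\Sigma$. We allow the same amount for the magnetic field. This covers rms interior fields up to $9\times10^{14}$ G, over 200 times the dipole field of either pulsar. Hence we take $\Sigma=2\times10^{41}$ J.

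Equation (1) supposes that $E_{\rm gl}$ is converted into GWs. We suppose instead that it is available to the disturbance that emits them.

**(iii)** The disturbance is powered by the glitch, with $\mathcal E\le E_{\rm gl}$ throughout the signal.

This is generous in the two-fluid model. There, the energy freed at fixed angular momentum by restoring corotation is at most $\tfrac12I\,\Delta\Omega\,\Omega_{\rm lag}$ [2,8], where $\Delta\Omega=2\pi\Delta\nu$ and $\Omega_{\rm lag}$ is the lag before the glitch. A lag built up over a time $t_w$ is at most $|\dot\Omega|t_w$, which gives the smaller budget

$$
E_{\rm lag}=\frac{|\dot\nu|\,t_w}{2\nu}\,E_{\rm gl}.\tag{11}
$$

We also quote results for this budget. We take $t_w=10$ yr, longer than the intervals preceding the three glitches.

## V. Results

### A. Bounds on the two quadrupoles

From now on $\mathcal E$ denotes the largest value of the disturbance energy during the signal.

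*Mass quadrupole.* Since $\int\rho_0|A\mathbf x|^2=\frac13\int\rho_0r^2=I/2$, Eq. (7) gives $\int\rho_0|\boldsymbol\xi|^2\le\frac{25}{8}\kappa^2I$. By the Cauchy–Schwarz inequality and Eq. (5),

$$
\Big|\int\rho\,\mathbf u\cdot\boldsymbol\xi\Big|\le\tfrac52\kappa\sqrt{IK},\qquad
\Big|2\int\rho\,(\boldsymbol\Omega\times\mathbf u)\cdot\boldsymbol\xi\Big|\le5\kappa\Omega\sqrt{IK},
$$

$$
\Big|\int\delta\Pi\!:\!\sigma\Big|\le5\kappa\big(2\sqrt{\Sigma W}+2\mathcal E\big).
$$

One more application combines the two leading terms:

$$
\Omega\sqrt{IK}+2\sqrt{\Sigma W}\le\sqrt{E_*\mathcal E},\qquad E_*\equiv I\Omega^2+4\Sigma .
$$

Now average Eq. (8) over a window of length $t_{\rm av}$, choosing $A=\overline{\delta Q}/|\overline{\delta Q}|$ for that window. The time derivative leaves two boundary terms, and we find

$$
|\overline{\delta Q}|\le5\kappa\Big[\sqrt{E_*\mathcal E}+\frac{\sqrt{I\mathcal E}}{t_{\rm av}}+2\mathcal E\Big]+|\overline{\mathcal R}| .\tag{12}
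$$

For our targets the second and third terms are below $1\%$ and $0.2\%$ of the first. The remainder is of relative order $\chi^{1/2}\le0.02$. To leading order, therefore,

$$
\boxed{\;h_Q\le\frac{5\sqrt2\,\omega^2R^3}{c^4Md}\sqrt{E_*\mathcal E}\;}\tag{13}
$$

*Current quadrupole.* In terms of the inertial velocity $\mathbf v=\mathbf u+\boldsymbol\Omega\times\mathbf x$, we have $A\!:\!S=\int\rho\,\mathbf v\cdot(A\mathbf x\times\mathbf x)$. Hence

$$
A\!:\!\delta S=\int\rho\,\mathbf u\cdot(A\mathbf x\times\mathbf x)+\int\delta\rho\,(\boldsymbol\Omega\times\mathbf x)\cdot(A\mathbf x\times\mathbf x).\tag{14}
$$

The angular average of $|A\mathbf x\times\mathbf x|^2$ is $(\frac13-\frac2{15})r^4=r^4/5$, and $\int\rho_0r^4\le\frac32IR^2$. The first term is thus at most $(\frac35IR^2K)^{1/2}$. The second is $O(\chi^{1/2}R\sqrt{I\mathcal E})$ by Appendix B. To leading order,

$$
\boxed{\;h_S\le\sqrt{\frac{32}{15}}\;\frac{G\omega^2R}{c^5d}\sqrt{I\mathcal E}\;}\tag{15}
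$$

This extends the r-mode estimate of Ref. [16] to arbitrary flows.

*Radiated energy.* Inserting both bounds into Eq. (2) gives

$$
L\le\mathcal E\Big(\frac1{\tau_Q}+\frac1{\tau_S}\Big),\qquad
\tau_Q=\frac{c^5}{5G\omega^6\kappa^2E_*},\qquad
\tau_S=\frac{75c^7}{16G\omega^6IR^2}.\tag{16}
$$

Equations (13), (15) and (16) require only (i) and (ii). For a common energy budget, the new strain limits are smaller than the old one by the factors $\sqrt{\tau/\tau_Q}$ and $\sqrt{\tau/\tau_S}$.

### B. Upper limits

We now impose (iii). With $E_*=1.29\times10^{42}$ J for Vela and $4.27\times10^{42}$ J for the Crab, we obtain Table II.

**Table II.** Previous and new indirect ULs. The new ones hold at every time during the signal, for any duration and envelope.

| | Vela 2016 | Vela 2024 | Crab 2017 |
|---|---|---|---|
| Eq. (1), $\tau=0.5$ d | $1.6\times10^{-23}$ | $2.1\times10^{-23}$ | $9.0\times10^{-26}$ |
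| Eq. (1), $\tau=120$ d | $1.0\times10^{-24}$ | $1.3\times10^{-24}$ | $5.8\times10^{-27}$ |
| $h_Q$, budget $E_{\rm gl}$ | $\mathbf{1.2\times10^{-27}}$ | $\mathbf{1.5\times10^{-27}}$ | $\mathbf{2.2\times10^{-28}}$ |
| $h_S$, budget $E_{\rm gl}$ | $\mathbf{9.1\times10^{-27}}$ | $\mathbf{1.2\times10^{-26}}$ | $\mathbf{9.4\times10^{-28}}$ |
| $\epsilon$, budget $E_{\rm gl}$ | $6.3\times10^{-7}$ | $8.1\times10^{-7}$ | $1.2\times10^{-7}$ |
| $h_Q$, budget $E_{\rm lag}$ | $1.7\times10^{-29}$ | $2.2\times10^{-29}$ | $9.7\times10^{-30}$ |
| $h_S$, budget $E_{\rm lag}$ | $1.3\times10^{-28}$ | $1.7\times10^{-28}$ | $4.2\times10^{-29}$ |
| $\tau_Q$ [s] | $8.4\times10^{12}$ | $8.4\times10^{12}$ | $7.3\times10^{9}$ |
| $\tau_S$ [s] | $1.4\times10^{11}$ | $1.4\times10^{11}$ | $4.0\times10^{8}$ |

*The O2 glitches.* At $\tau=120$ d the mass-quadrupole limit improves on Eq. (1) by a factor of 900 for Vela and 27 for the Crab. For a current quadrupole the factors are 115 and 6. All four factors are 15 times larger at $\tau=0.5$ d. The direct O2 limits [5,6] lie above Eq. (1), so the gains relative to them are at least as large.

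*The O4 glitch.* For Vela, Eq. (16) gives

$$
\frac{E_{\rm GW}}{E_{\rm gl}}\le\frac{\tau}{120\,{\rm d}}\times
\begin{cases}1.2\times10^{-6}&\text{mass quadrupole},\\ 7.7\times10^{-5}&\text{both quadrupoles}.\end{cases}\tag{17}
$$

Even at the longest duration, these lie below the best direct value of about $0.017$ [7] by factors of $1.4\times10^4$ and $220$.

*Ellipticity.* The values in Table II are also about an order of magnitude or more below the $7\times10^{-6}$ that a crust at its breaking strain has been found to support [14]. Unlike that figure, they include magnetic and rotational support.

These conclusions depend only mildly on the fiducial parameters. Taking $R=14$ km raises $h_Q$ by a factor of 1.6. Multiplying $\Sigma$ by ten raises it by at most 2.6, and leaves $h_S$ unchanged.

## VI. Discussion

The old limit is far from attainable because a neutron star radiates very inefficiently at twice the spin frequency of these pulsars. For Vela, $\tau_S$ is about 4000 years and $\tau_Q$ is about $3\times10^5$ years. Equation (16) plays the same role as Chu's bound for small antennas [21], which limits the radiated power at a given stored energy.

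This has consequences for the transient-mountain model [3], which attributes the post-glitch recovery to GW torque. The slowest recovery term of the 2024 Vela glitch has amplitude $\Delta\nu_d=1.5\times10^{-7}$ Hz and timescale $\tau_d=15.1$ d [7]. It alone would require an initial luminosity $4\pi^2I\nu\Delta\nu_d/\tau_d=5\times10^{27}$ W. Equation (16) allows a mountain at most $E_{\rm gl}/\tau_Q=1.4\times10^{23}$ W. Under (i)–(iii), a mountain therefore falls short of explaining the recovery by more than four orders of magnitude. The efficiencies of $10^{-7}$ to $10^{-5}$ found in specific Ekman-flow models [4,8] are compatible with Eq. (17).

The result has two main limitations. First, it is Newtonian, as is Eq. (1), and we have not bounded relativistic corrections. In static calculations they usually reduce the quadrupole produced by a given stress [13].

Second, (iii) is a physical hypothesis. It would fail if a glitch triggered a much larger rearrangement of stored elastic or magnetic stress. Equations (13) and (15) would then still hold with the larger $\mathcal E$. Direct searches need no such hypothesis, and our bounds give them a new interpretation. A Vela signal at the current best sensitivity would imply a disturbance energy of at least about $200E_{\rm gl}$, or of order $10^4E_{\rm gl}$ if it came from a mountain. It would thus reveal an energy reservoir that radio timing does not show.

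Equations (13) and (15) need only $\nu$, $d$ and $\Delta\nu$ as observational inputs. They can be applied directly to other glitching pulsars, and to forecasts for future detectors [8,9].

## Appendix A: Details on the tidal displacement

We take $\rho_0$ to be smooth and to vanish at $R$. The constants below do not depend on the profile, so density jumps follow as limits.

Let $M_r$ be the enclosed mass, so that $g=GM_r/r^2$. Define $D=4\pi r^3\rho_0/(3M_r)$, which lies in $[0,1]$. Let $e(r)$ be the solution, regular and positive at the center, of Clairaut's equation [22]

$$
r^2e''+6D\,(re'+e)-6e=0.\tag{A1}
$$

Set

$$
\eta=\frac{re'}{e},\qquad\beta=\frac{e\,(3+\eta)}{6},\qquad\mathbf n=\frac{\mathbf x}{r},\qquad Y=A_{ij}n_in_j,\qquad\mathbf b=A\mathbf n-Y\mathbf n,
$$

and define

$$
\boldsymbol\xi=r\,(eY\,\mathbf n+2\beta\,\mathbf b).\tag{A2}
$$

*Proof of Eq. (6).* Since $2\mathbf b=r\nabla Y$ and $Y$ is an $l=2$ harmonic, $\nabla\cdot\boldsymbol\xi=(3e+re'-6\beta)Y=0$.

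Next write $g\xi_r=\psi Y$, with $\psi=GM_re/r$. Equation (A1) is equivalent to

$$
\psi''+\frac2r\psi'-\frac6{r^2}\psi=4\pi G\,re\,\rho_0' .\tag{A3}
$$

Thus $(r^2-\psi)Y$ solves Poisson's equation with the density $-\rho_0'\xi_r=-\nabla\cdot(\rho_0\boldsymbol\xi)$. It decays at infinity, and so equals $\Phi_\xi$, if $(r^3\psi)'=5r^4$ at $R$. This fixes the normalization

$$
e(R)=\frac{5\kappa}{2+\eta(R)}\tag{A4}
$$

and proves Eq. (6).

*Range of $\eta$.* Equation (A1) can be written as $(M_r^2e')'=6M_r^2(1-D)e/r^2$. Hence $e>0$ and $\eta\ge0$ throughout.

Equation (A3) can be written as $[r^6(\psi/r^2)']'=4\pi Gr^5e\rho_0'\le0$. Hence $M_re/r^3$ does not increase. Its logarithmic derivative is $3D+\eta-3$, so we recover the classical inequalities

$$
0\le\eta\le3(1-D)\le3.\tag{A5}
$$

*Bound on $\beta$.* Using Eq. (A1), and then $D\le1-\eta/3$,

$$
r\beta'=e\Big[1+\frac{2\eta}3-D(1+\eta)\Big]\ge\frac{e\eta^2}{3}\ge0.\tag{A6}
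$$

With Eq. (A4), this gives

$$
\beta\le\beta(R)=\frac{5\kappa}{6}\,\frac{3+\eta(R)}{2+\eta(R)}\le\frac{5\kappa}4.\tag{A7}
$$

*Proof of Eq. (7).* Since $e\le2\beta$, Eq. (A2) gives $|\boldsymbol\xi|\le2\beta|A\mathbf x|$, which is the first bound.

For the second, split $A$ into three mutually orthogonal parts,

$$
A=\tfrac12Y(3\mathbf{nn}-\mathbb 1)+(\mathbf{nb}+\mathbf{bn})+A^\perp ,
$$

where $A^\perp$ is transverse to $\mathbf n$ and trace-free. Differentiating Eq. (A2) gives

$$
\sigma=e(1+\eta)\,\tfrac12Y(3\mathbf{nn}-\mathbb 1)+(e+r\beta')(\mathbf{nb}+\mathbf{bn})+2\beta A^\perp .
$$

By Eq. (A5), $e(1+\eta)=6\beta(1+\eta)/(3+\eta)\le4\beta$. By Eq. (A6), $0\le e+r\beta'\le e(2+2\eta/3)=4\beta$. All three coefficients therefore lie in $[0,4\beta]$, and $|\sigma|\le4\beta\le5\kappa$.

Outside the star, we continue the solution through the slightly displaced surface. We then taper $\boldsymbol\xi$ to zero over a distance of order $R$, keeping it divergence-free. Only the exterior magnetic field contributes there, and its energy of order $10^{35}$ J is negligible compared with $\Sigma$.

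## Appendix B: Details on the neglected terms

To second order, the compressional and gravitational energy is

$$
V=\tfrac12(N-U),\qquad N=\int\frac{g\,\delta\rho^2}{|\rho_0'|}\,d^3x,\qquad U=-\int\delta\rho\,\delta\Phi\,d^3x .
$$

This is the value for cold matter in chemical equilibrium. Heat or a departure from chemical equilibrium can only raise the energy at a given density.

We first show that $V$ controls $\delta\rho$, which is a quantitative form of the Antonov–Lebovitz theorem [22]. Different spherical harmonics decouple. For $\delta\rho=y(r)Y_{lm}$, with $Y_{lm}$ real and orthonormal,

$$
U=G\iint k_l(r,r')\,y(r)y(r')\,r^2r'^2\,dr\,dr',\qquad k_l=\frac{4\pi}{2l+1}\frac{r_<^l}{r_>^{l+1}}\le\frac{3}{2l+1}k_1\quad(l\ge1).
$$

Write $a=|\rho_0'|$. An integration by parts gives $G\int k_1(r,r')\,a(r')\,r'^2dr'=g(r)$. Combining this with

$$
2|y(r)y(r')|\le y(r)^2\frac{a(r')}{a(r)}+y(r')^2\frac{a(r)}{a(r')}
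$$

yields $U\le3N/(2l+1)$. For $l\ge2$ it follows that

$$
N\le5V,\qquad U\le3V.\tag{B1}
$$

The $l=0$ and $l=1$ parts are controlled by the stability assumed in (i), with the center of mass held fixed.

Thus $N=O(\mathcal E)$. In this norm, $\delta\rho/\rho_0$ is of order $\zeta=(\mathcal ER/GM^2)^{1/2}\sim10^{-5}$ or smaller. The other factors in Eq. (9) have the sizes

$$
\xi=O(\kappa R),\qquad\nabla(\Phi_1+\Phi_c)=O(\Omega^2R),\qquad\rho_1=O(\chi\rho_0),\qquad\nabla\delta\Phi=O(\zeta GM/R^2).
$$

Hence $\mathcal R=O(\kappa\zeta MR^2\Omega^2)+O(\kappa\zeta^2GM^2/R)$, which is Eq. (10). Likewise, the last term of Eq. (14) is $O(\zeta M\Omega R^3)=O(\chi^{1/2}R\sqrt{I\mathcal E})$.

Three further effects are small.

*Lag and spin-down.* An axisymmetric lag, whether left by the glitch or rebuilt by spin-down, can be included in the reference state. It has no $m=2$ part, and enters only through cross terms of relative size $\Omega_{\rm lag}/\Omega$. The Euler force is smaller than the centrifugal force by $|\dot\Omega|/\Omega^2\sim10^{-13}$.

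*Viscosity.* Consider a shear viscosity $\eta_v$ that dissipates at most $\mathcal E$ within one averaging window. By the Cauchy–Schwarz inequality, it contributes to Eq. (12) like a stiffness $\Sigma_v=\int\eta_v\,d^3x/(2t_{\rm av})$. This is below $10^{33}$ J even for $\eta_v=10^{20}$ Pa s.

*Radiation reaction.* The waves remove energy at the rate $L$ and angular momentum at the rate $2L/\omega$. The energy of the relaxed star falls at the rate $2\Omega L/\omega$, so the excess energy changes at the rate $(2\Omega/\omega-1)L$. In our band $|2\Omega/\omega-1|<2.3\times10^{-3}$. By Eq. (16), $\mathcal E$ then changes by less than one part in $10^4$ over 120 days. The emission cannot replenish its own source.

## Appendix C: Limit for arbitrary stresses

An exotic solid core could make $\Sigma$ much larger than we assumed. The potential energy alone then still limits the quadrupole.

For $l=2$, the kernel $k_2$ is positive definite. Applying the Cauchy–Schwarz inequality to $y$ and a thin shell at $R$ gives

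$$
U\ge\frac{G\,\big[\int k_2(r,R)\,y\,r^2dr\big]^2}{k_2(R,R)}=\frac{4\pi G}{5R^5}\Big(\int y\,r^4dr\Big)^2 .
$$

The norm of the quadrupole is $|\delta Q|^2=\frac{8\pi}{15}\sum_m(\int y_mr^4dr)^2$. Summing over $m$ gives $U\ge3G|\delta Q|^2/(2R^5)$. With Eq. (B1), we obtain $|\delta Q|^2\le2R^5V/G$, and so

$$
h_Q\le\frac{2\omega^2}{c^4d}\sqrt{GR^5\mathcal E},\qquad L_Q\le\frac25\,\omega\Big(\frac{\omega R}{c}\Big)^5\mathcal E ,\tag{C1}
$$

where $L_Q$ is the mass-quadrupole luminosity. Equation (15) also holds without (ii).

For Vela with $\mathcal E\le E_{\rm gl}$, Eq. (C1) gives $h_Q\le6.0\times10^{-26}$ in 2016 and $7.7\times10^{-26}$ in 2024. The fraction radiated through both quadrupoles is at most $3.4\times10^{-3}\,(\tau/120\,{\rm d})$. Even with no restriction on the stresses, this is five times below the best direct limit.
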